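\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\VDA}{VDA}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The essential commutant of the analytic Toeplitz operators]{The essential commutant of the analytic Toeplitz operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the operators on the Bergman space of the unit disc that commute with every analytic Toeplitz operator modulo compact operators. They are the sums $T_f+B$, where $f$ has vanishing distance to analytic functions and $B$ essentially commutes with the indicator function of every Carleson region. We show that $B$ need not be compact. Thus Davidson's 1977 theorem for the Hardy space fails for the Bergman space, and we prove that it fails on the unit ball in every dimension. On the disc it remains true for operators in the Toeplitz algebra.
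\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A^2$ be the Bergman space of analytic functions in $L^2=L^2(\D,dA)$, where $dA$ is normalized area measure on the unit disc, and let $P$ be the projection of $L^2$ onto $A^2$. A function $f\in L^\infty$ induces on $A^2$ the Toeplitz operator $T_f=PM_f$ and the Hankel operator $H_f=(I-P)M_f$. Writing $\cK$ for the compact operators, we study the essential commutant
$$
 \cC=\{A\in\mathcal B(A^2): [A,T_g]\in\cK \text{ for all } g\in H^\infty\}.
$$
For $f\in L^\infty$ and $g\in H^\infty$ we have
\begin{equation}\label{comm}
 [T_f,T_g]=H_{\bar g}^*H_f,
\end{equation}
so $\cC$ contains $T_f+\cK$ whenever $H_f$ is compact.

A classical theorem of Davidson~\cite{Da77} says that on the Hardy space there are no other examples: the essential commutant of the analytic Toeplitz operators consists of the compact perturbations of Toeplitz operators with symbols in $H^\infty+C$. This was extended to the sphere in~\cite{DS97} and to a class of spherical isometries in~\cite{DEE11}. For the Bergman space of the ball, Xia~\cite{Xi17} found the essential commutant of the whole Toeplitz algebra $\cT$, the $C^*$-algebra generated by all $T_f$ with $f\in L^\infty$. His answer, $\{T_f:f\in\VO\}+\cK$, is parallel to the one for the Hardy space. Whether Davidson's theorem itself holds on the Bergman space has, to our knowledge, remained open even for the disc. In this paper we show that it does not (Theorem~\ref{failure}) and describe $\cC$ (Theorem~\ref{main}).

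The Hardy space proofs use inner functions, which do not act isometrically on $A^2$, while Xia's hypothesis allows symbols that cut out arbitrary unions of hyperbolic balls. Our description of $\cC$ uses instead the distance to analytic functions, as in the work of Hu and Virtanen~\cite{HV22} on Schatten class Hankel operators, which builds on Luecking~\cite{Lu92}. They approximate a symbol locally by analytic functions, split it into a part with small $\bar\partial$-derivative and a locally small part, and control the first part by a $\bar\partial$-estimate. This leads them to a Berger-Coburn phenomenon, that is, to a passage from $f$ to $\bar f$. We obtain a similar splitting for an operator in place of a symbol. The new feature is that a locally small operator need not be compact.

\subsection{Main results}
Let $\tau_a(z)=(a-z)/(1-\bar az)$, let $\beta(z,w)=\tanh^{-1}|\tau_w(z)|$ be the hyperbolic distance, and let $D(z,r)$ be the corresponding disc. A function $f\in L^\infty$ belongs to $\VDA$ (vanishing distance to analytic functions) if
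$$
 \inf_{h\in H(D(z,1))}\frac1{|D(z,1)|}\int_{D(z,1)}|f-h|^2\,dA\to0\quad\text{as } |z|\to1.
$$
By~\cite{Lu92}, this holds if and only if $H_f$ is compact. The space $\VO$ consists of the bounded continuous functions whose oscillation on $D(z,1)$ tends to zero as $|z|\to1$. The Berezin transform of $A$ is $\widetilde A(a)=\langle Ak_a,k_a\rangle$, where $k_a$ is the normalized reproducing kernel. We write $\widetilde A\to0$ if it vanishes as $|a|\to1$.

For a dyadic arc $I$ of the circle, of normalized length $|I|\le1$, define the cell and the box
$$
 W_I=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1-|I|/2\},\qquad Q_I=\bigcup_{I'\subset I}W_{I'}.
$$
We call $F\subset\D$ \emph{sparse} if there is a constant $C$ such that
$$
 \sum_{I\subset J,\ W_I\cap F\ne\emptyset}|I|\le C|J|\quad\text{for all dyadic arcs } J.
$$
A measurable set $E\subset\D$ is a \emph{Carleson region} if its boundary $\partial E$, taken in $\D$, is sparse. Finally, let
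$$
 \cJ=\{B\in\mathcal B(A^2): [BP,M_{\chi_E}] \text{ is compact on $L^2$ for every Carleson region } E\}.
$$
This is a $C^*$-algebra containing $\cK$.

\begin{theorem}\label{main}
For a bounded operator $A$ on $A^2$, the following statements are equivalent:
\begin{itemize}
\item[(A)] $[A,T_g]$ is compact for every $g\in H^\infty$.
\item[(B)] $A=T_f+B$ for some $f\in\VDA$ and $B\in\cJ$.
\item[(C)] $\widetilde A\in\VDA$ and $A-T_{\widetilde A}\in\cJ$.
\end{itemize}
Furthermore,
\begin{equation}\label{J-eq}
 \cJ=\{B\in\cC:\widetilde B\to0\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{failure}
Let $n\ge1$. On the Bergman space of the unit ball $\B\subset\mathbb C^n$ there is a noncompact self-adjoint operator $B$ with $\widetilde B\to0$ such that $[B,T_g]$ is compact for every $g\in H^\infty(\B)$. This operator is not in the Toeplitz algebra. In particular, it is not of the form $T_f+K$ with $f\in L^\infty$ and $K$ compact.
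\end{theorem}

\begin{corollary}\label{cor}
On the Bergman space of the disc the following hold.
\begin{itemize}
\item[(i)] $\cC\cap\cT=\{T_f:f\in\VDA\}+\cK\ne\cC$.
\item[(ii)] The algebra $\cC\cap\cT$ is its own essential commutant, and $\cC/\cK$ is not commutative.
\item[(iii)] The essential commutant of $\{T_g,T_{\bar g}:g\in H^\infty\}$ is $\{T_f:f\in\VO\}+\cJ$.
\end{itemize}
\end{corollary}

\subsection{Outline and further results}
Section~\ref{prelim} contains a kernel estimate, the $\bar\partial$-estimate, and the facts we need about Carleson regions and peak functions. In Section~\ref{local} we approximate an operator in $\cC$ locally by analytic multipliers and extract its symbol. In Section~\ref{BC} we treat the remainder and obtain a Berger-Coburn phenomenon for operators: if $\widetilde B\to0$ and $B$ essentially commutes with all $T_g$, then it essentially commutes with all $T_{\bar g}$. Theorem~\ref{main} is proved in Section~\ref{proof-main}, and Theorem~\ref{failure} and Corollary~\ref{cor} in Section~\ref{proof-failure}.

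The gliding hump argument of Lemma~\ref{hump} goes back to~\cite{JP72,Da77}. Limits of M\"obius conjugates of an operator are used as in~\cite{AZ98,Su07,HaVi21}. The passage from $H^\infty$ to Carleson regions rests on theorems of Garnett~\cite{Ga07} and Bishop~\cite{Bi96}.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\|\cdot\|_e$ for the essential norm. We often identify $\chi_E$ with $M_{\chi_E}$. The value of $C$ may change from line to line.

\subsection{The Bergman kernel}
We use the same notation on $\B$, with normalized volume $dv$, kernel $K(z,w)=(1-\langle z,w\rangle)^{-n-1}$ and involutions $\tau_a$. Standard facts about these objects are taken from~\cite{Zh05}. In particular, $1-|z|$ and $|K(z,w)|$ change by bounded factors when $z$ moves a bounded hyperbolic distance.

On the disc, $U_ax=(x\circ\tau_a)\tau_a'$ defines a self-adjoint unitary on $L^2$ that commutes with $P$ and tends weakly to zero as $|a|\to1$. We put $A_a=U_aAU_a$. Then $(T_f)_a=T_{f\circ\tau_a}$ and $\widetilde{A_a}=\widetilde A\circ\tau_a$. For each cell we fix a point $a_I\in W_I$, called its center.

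Let $P^+$ be the integral operator with kernel $|K(z,w)|$, and let $P_R^+$ be the one whose kernel is the restriction of $|K(z,w)|$ to $\beta(z,w)\ge R$.

\begin{lemma}\label{schur}
The operator $P^+$ is bounded on $L^2(\B)$, and $\|P_R^+\|\to0$ as $R\to\infty$. If $n=1$, the $a_j$ are centers of distinct cells, and $|v_j(z)|\le(1-|z|^2)^{-1/4}$, then
$$
 \Big\|\sum_jc_jU_{a_j}v_j\Big\|\le C\Big(\sum_j|c_j|^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Consider the symmetric kernel
$$
 \kappa(z,w)=\frac{|K(z,w)|}{(1-|\tau_w(z)|^2)^{1/4}}
 =\frac{(1-|z|^2)^{-1/4}(1-|w|^2)^{-1/4}}{|1-\langle z,w\rangle|^{n+1/2}}.
$$
The Forelli-Rudin estimate~\cite[Theorem 1.12]{Zh05} gives
$$
 \int\kappa(z,w)(1-|w|^2)^{-1/2}\,dv(w)\le C(1-|z|^2)^{-1/2}.
$$
By Schur's test $\kappa$ defines a bounded operator, and the first two assertions follow. If $a_j\in W_{I_j}$, then
$$
 |U_{a_j}v_j(z)|\le(1-|a_j|^2)\kappa(z,a_j)\le C|W_{I_j}|^{-1/2}\int_{W_{I_j}}\kappa(z,w)\,dA(w),
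$$
which gives the third.
\end{proof}

\subsection{The $\bar\partial$-estimate}
The next estimate is due to Luecking~\cite{Lu92} and plays the role of Lemma~4.2 of~\cite{HV22}. We include the short proof.

\begin{lemma}\label{dbar}
If $f\in C^1(\D)\cap L^\infty$ and $x\in A^2$, then $\|H_fx\|\le4\|(1-|z|)x\,\bar\partial f\|$.
\end{lemma}

\begin{proof}
By Weyl's lemma, the functions $\partial u$ with $u\in C_c^\infty(\D)$ form a dense subspace of $(A^2)^\perp$. We have $|\langle fx,\partial u\rangle|=|\langle x\bar\partial f,u\rangle|$. Hardy's inequality and the identity $\|\partial u\|=\|\bar\partial u\|$ give $\|u/(1-|z|)\|\le2\|\nabla u\|=4\|\partial u\|$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Sparse sets and Carleson regions}
Cells have bounded hyperbolic diameter. Only a bounded number of cells lie within a given distance of a fixed one, and they have comparable sizes. Hence the set $\{z:\beta(z,F)\le R\}$ is sparse whenever $F$ is. In particular, every measurable subset of a sparse set is a Carleson region.

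For $g\in H^\infty$, the measure $(1-|z|)|g'|^2dA$ is a Carleson measure~\cite[Chapter VI]{Ga07}. By the sub-mean value inequality for $g'$, it follows that
\begin{equation}\label{Fg}
 F(g,\varepsilon)=\{z:(1-|z|)|g'(z)|>\varepsilon\}\quad\text{is sparse for every }\varepsilon>0.
\end{equation}

Let $\mathfrak M$ be the closed subalgebra of $L^\infty$ generated by $H^\infty$ and its complex conjugate. By the Stone-Weierstrass theorem, it contains every function on $\D$ that extends continuously to the maximal ideal space of $H^\infty$. Part (i) below is~\cite[Theorem VIII.6.1]{Ga07}, transferred to the disc, and part (ii) is contained in the main theorem of~\cite{Bi96}.

\begin{theorem}[\textbf{Garnett, Bishop}]\label{GB}
\textup{(i)} If $g\in H^\infty$, $\|g\|_\infty\le1$ and $\varepsilon>0$, then there is $\psi\in C^\infty(\D)$ such that $|g-\psi|\le\varepsilon$ and $|\nabla\psi|\,dA$ is a Carleson measure whose norm is bounded in terms of $\varepsilon$ alone.

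\textup{(ii)} If $u\in C^\infty(\D)$, the functions $u$ and $(1-|z|)|\nabla u|$ are bounded, and $|\nabla u|\,dA$ is a Carleson measure, then $u\in\mathfrak M$.
\end{theorem}

\begin{lemma}\label{regions}
\textup{(i)} Every $g\in H^\infty$ is a uniform limit of linear combinations of indicator functions of Carleson regions.

\textup{(ii)} If $E$ is a Carleson region, then there is $u\in\mathfrak M$ such that $u(z)=\chi_E(z)$ whenever $\beta(z,\partial E)>1$.
\end{lemma}

\begin{proof}
(i) Assume $\|g\|_\infty\le1$ and take $\psi$ from Theorem~\ref{GB}(i). Let $\psi_I$ be its mean over $W_I$, and let $\hat I$ be the parent of $I$. The Poincar\'e inequality on $W_I\cup W_{\hat I}$ gives
\begin{equation}\label{BV}
 \sum_{I\subsetneq J}|I|\,|\psi_I-\psi_{\hat I}|\le C\int_{Q_J}|\nabla\psi|\,dA\le C_\varepsilon|J|.
\end{equation}
Define a family $\mathcal S$ of stopping arcs as follows. It contains the whole circle, and together with $J$ it contains the maximal arcs $I\subset J$ with $|\psi_I-\psi_J|>\varepsilon$. The number of stopping arcs in a dyadic arc $J_0$ that contain a given point $\zeta$ is at most $1+\varepsilon^{-1}\sum_{\zeta\in I\subsetneq J_0}|\psi_I-\psi_{\hat I}|$. Integrating and using \eqref{BV}, we get $\sum_{J\in\mathcal S,\,J\subset J_0}|J|\le C_\varepsilon|J_0|$.

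On $W_I$ put $s=\psi_J$, where $J$ is the smallest stopping arc containing $I$. Then $|s-\psi_I|\le\varepsilon$ on $W_I$, and $s$ is locally constant outside $\Gamma=\bigcup_{J\in\mathcal S}\partial Q_J$. Let $\mathcal S'$ consist of the arcs $I$ that lie in some $J\in\mathcal S$ and share an endpoint with it. If $I\subset J_0\subset J$, such an arc also shares an endpoint with $J_0$. Hence
$$
 \sum_{I\in\mathcal S',\,I\subset J_0}|I|\le4|J_0|+4\sum_{J\in\mathcal S,\,J\subset J_0}|J|\le C_\varepsilon|J_0|.
$$
Since $\Gamma$ lies in the closure of $\bigcup_{I\in\mathcal S'}W_I$, it is sparse. So the preimage under $s$ of any set is a Carleson region.

On a cell that misses $F(g,\varepsilon)$, the oscillation of $g$ is at most $C\varepsilon$, and so $|g-s|\le C\varepsilon$ there. The union $F$ of the other cells is sparse by \eqref{Fg}. Thus $g$ is within $C\varepsilon$ of $s+(g-s)\chi_F$, and both summands can be approximated in the required way.

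(ii) Let $u(z)=\int\chi_E(\tau_z(w))\eta(w)\,dA(w)$, where $\eta$ is a smooth radial function of integral one supported in $D(0,1)$. Then $u$ is smooth and $|u|+(1-|z|)|\nabla u|\le C$. Outside the sparse set $\{\beta(\cdot,\partial E)\le1\}$ we have $u=\chi_E$ and $\nabla u=0$. Hence $|\nabla u|\,dA$ is a Carleson measure, and Theorem~\ref{GB}(ii) applies.
\end{proof}

\subsection{Peak functions}
We call $(a_j)_{j\ge1}$ a \emph{Carleson sequence} if $|a_j|$ is nondecreasing and $\sum(1-|a_j|)\delta_{a_j}$ is a Carleson measure. Every sequence tending to the circle has a Carleson subsequence. The functions below are those of Jones~\cite{Jo83}, in the form given in~\cite{VGK81}, but without Blaschke factors. The absence of zeros is what yields \eqref{approx-inv}.

\begin{lemma}\label{peak}
For a Carleson sequence $(a_j)$ there are $\phi_j\in H^\infty$ with $\sum_j|\phi_j|\le1$ and $\inf_j|\phi_j(a_j)|>0$ that have the following property. For $0<\varepsilon<1$ there are $\omega_j\in H^\infty$ with $\|\omega_j\|_\infty\le\varepsilon^{-4}$ and
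\begin{equation}\label{approx-inv}
 |1-(\phi_j\omega_j)(\tau_{a_j}(z))|\le C\varepsilon^{1/4}(1-|z|^2)^{-1/4},
\end{equation}
where $C$ is independent of $j$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Put
$$
 p_j=\frac{1-|a_j|^2}{1-\bar a_jz},\qquad
 V_j=\sum_{l\ge j}(1-|a_l|^2)\frac{1+\bar a_lz}{1-\bar a_lz},\qquad
 q_j=\frac1{1+V_j-i\im V_j(a_j)},
$$
and $\phi_j=p_j^2q_j^2$. Then
$$
 \re V_j(z)=\sum_{l\ge j}\frac{(1-|a_l|^2)(1-|a_lz|^2)}{|1-\bar a_lz|^2}\ge s_j(z):=\sum_{l\ge j}|p_l(z)|^2.
$$
Hence $|\phi_j|\le(s_j-s_{j+1})(1+s_j)^{-2}\le(1+s_{j+1})^{-1}-(1+s_j)^{-1}$, and so $\sum|\phi_j|\le1$. For $l\ge j$ we have $1-|a_la_j|^2\le2(1-|a_j|^2)$, so the Carleson condition gives $\re V_j(a_j)\le C$; see~\cite[Lemma VI.3.3]{Ga07}. Thus $p_j(a_j)=1$ and $q_j(a_j)\ge c>0$.

Both $p_j$ and $q_j$ have positive real part. By the Schwarz lemma, their moduli at $\tau_{a_j}(z)$ are at least $c(1-|z|)/2$. Take $\omega_j=(p_j+\varepsilon)^{-2}(q_j+\varepsilon)^{-2}$. For $\re p>0$ we have $|p+\varepsilon|\ge\max(\varepsilon,|p|)$. Therefore $\|\omega_j\|_\infty\le\varepsilon^{-4}$, and the left side of \eqref{approx-inv} is at most $C\min(1,\varepsilon/(1-|z|))$.
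\end{proof}

\section{Local approximation by analytic multipliers}\label{local}

We shall use repeatedly that if $u_j\to u$ pointwise and boundedly, then $M_{u_j}\to M_u$ and $M_{u_j}^*\to M_u^*$ strongly.

\begin{lemma}\label{hump}
Let $A\in\cC$, and let $g_j\in H^\infty$ satisfy $\sum_j|g_j|\le1$. Let $\eta_N$ be the supremum of $\|[A,T_g]\|$ over all finite sums $g=\sum_{j\ge N}\lambda_jg_j$ with $|\lambda_j|\le1$. Then $\eta_N\to0$, and for finitely supported sequences $(x_j)$ in $A^2$,
\begin{equation}\label{row}
 \Big\|\sum_{j\ge N}[A,T_{g_j}]x_j\Big\|\le\eta_N\Big(\sum_j\|x_j\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\eta_N$ does not tend to zero. Then there are $\delta>0$ and finite sums $h_l$ of the above kind, over disjoint sets of indices, such that the compact operators $S_l=[A,T_{h_l}]$ have norm greater than $2\delta$. Since $\sum|h_l|\le1$, we have $S_l\to0$ strongly. So there are unit vectors $y_l\to0$ weakly with $\|S_ly_l\|>\delta$ for large $l$.

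Now $S_ly_k\to0$ when either index is fixed and the other tends to infinity. Passing to a subsequence, we may assume that $\|S_ly_k\|\le2^{-l-1}\delta$ for $k\ne l$. For $h=\sum_lh_l\in H^\infty$ we have $[A,T_h]=\sum_lS_l$ strongly, so $\|[A,T_h]y_k\|\ge\delta/2$ for all large $k$. This contradicts the compactness of $[A,T_h]$.

To prove \eqref{row}, write the sum as the average of $(\sum_{j\ge N}\epsilon_j[A,T_{g_j}])(\sum_l\epsilon_lx_l)$ over independent signs $\epsilon_j$. The average of $\|\sum\epsilon_lx_l\|^2$ is $\sum\|x_l\|^2$.
\end{proof}

Given a Carleson sequence, we take $\phi_j$ from Lemma~\ref{peak} and put $\Phi_j=\phi_j\circ\tau_{a_j}$.

\begin{lemma}\label{local-comm}
If $A\in\cC$ and $(a_j)$ is a Carleson sequence, then
$$
 \gamma_j:=\sup\big\{\|T_{\Phi_j}[A_{a_j},T_w]\|: w\in H^\infty,\ \|w\|_\infty\le1\big\}\to0.
$$
\end{lemma}

\begin{proof}
Let $(w_j)$ be any sequence in the unit ball of $H^\infty$. Apply Lemma~\ref{hump} to $g_j=\phi_j\cdot(w_j\circ\tau_{a_j})$ and conjugate by $U_{a_j}$. This gives $\|[A_{a_j},T_{\Phi_jw_j}]\|\to0$. The same holds with $w_j=1$, and
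$$
 T_{\Phi_j}[A_{a_j},T_{w_j}]=[A_{a_j},T_{\Phi_jw_j}]-[A_{a_j},T_{\Phi_j}]T_{w_j}.
$$
Since $(w_j)$ was arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{symbol}
Let $A\in\cC$ and $f=\widetilde A$.
\begin{itemize}
\item[(i)] Every sequence tending to the circle has a subsequence $(a_j)$ such that, for some $h\in H^\infty$, we have $A_{a_j}\to T_h$ weakly and $f\circ\tau_{a_j}\to h$ pointwise.
\item[(ii)] $(1-|a|)\bar\partial f(a)\to0$ as $|a|\to1$, and $f\in\VDA$.
\item[(iii)] The operator $B=A-T_f$ belongs to $\cC$, and $\widetilde B\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Pass to a Carleson subsequence along which $A_{a_j}$ converges weakly to an operator $Y$ and $\Phi_j$ converges pointwise to a function $\Phi\in H^\infty$. Lemma~\ref{local-comm} gives $T_\Phi[Y,T_z]=0$. Since $\Phi(0)\ne0$, the operator $T_\Phi$ is injective. Thus $Y$ commutes with $T_z$, and so $Y=T_h$ with $h\in H^\infty$. Moreover, $f\circ\tau_{a_j}=\widetilde{A_{a_j}}\to\widetilde{T_h}=h$ pointwise.

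(ii) Differentiating $f\circ\tau_a=\widetilde{A_a}$ at the origin gives
$$
 (1-|a|^2)|\bar\partial f(a)|=2|\langle A_az,1\rangle|.
$$
Along a subsequence as in (i), the right side tends to $2|\langle hz,1\rangle|=0$. Hence $u=(1-|z|)|\bar\partial f|$ is bounded and vanishes at the circle, so $M_uP$ is compact. By Lemma~\ref{dbar}, $H_f$ is compact, that is, $f\in\VDA$.

(iii) By \eqref{comm}, $T_f\in\cC$. Along a subsequence as in (i), $(T_f)_{a_j}\to T_h$ strongly, so $\widetilde B(a_j)=\langle B_{a_j}1,1\rangle\to0$.
\end{proof}

\section{A Berger-Coburn phenomenon for operators}\label{BC}

We first show that the remainder in Theorem~\ref{symbol} is compact on sparse sets.

\begin{lemma}\label{sparse-compact}
If $B\in\cC$ and $\widetilde B\to0$, then $BP\chi_F$ is compact for every measurable sparse set $F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a union of infinitely many cells $W_j$, ordered so that their centers $a_j$ form a Carleson sequence. Write $B_j=B_{a_j}$. By Theorem~\ref{symbol}(i), $B_j\to0$ weakly. We claim that
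\begin{equation}\label{theta}
 \theta_j:=\sup\big\{\|\Phi_jB_jw\|:w\in H^\infty,\ \|w\|_\infty\le1\big\}\to0.
\end{equation}
Let $x_j=\Phi_jB_j1$, and let $\gamma_j$ be as in Lemma~\ref{local-comm} for the operator $B$. Then $x_j\to0$ locally uniformly, and
$$
 \|z^mx_j\|\le\|\Phi_jB_jz^m\|+\gamma_j\le\|B\|(m+1)^{-1/2}+\gamma_j.
$$
Hence, for $0<r<1$,
$$
 \limsup_j\|x_j\|=\limsup_j\|\chi_{\{|z|>r\}}x_j\|\le r^{-m}\|B\|(m+1)^{-1/2}.
$$
Letting $r\to1$ and then $m\to\infty$ gives $\|x_j\|\to0$. Since $\theta_j\le\|x_j\|+\gamma_j$, this proves \eqref{theta}.

Let $y\in L^2$ be supported in finitely many of the cells $W_j$ with $j\ge N$, and put $c_j=\|\chi_{W_j}y\|$. The functions $U_{a_j}(\chi_{W_j}y)$ are supported in a fixed compact subset of $\D$. Their projections therefore have supremum norm at most $Cc_j$, and so
$$
 Py=C\sum_jc_jU_{a_j}v_j\quad\text{with } v_j\in H^\infty,\ \|v_j\|_\infty\le1.
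$$
Fix $0<\varepsilon<1$ and let $w_j=\varepsilon^4(\omega_j\circ\tau_{a_j})v_j$, so that $\|w_j\|_\infty\le1$. By \eqref{approx-inv} and Lemma~\ref{schur},
\begin{equation}\label{atoms}
 \Big\|Py-C\varepsilon^{-4}\sum_jc_j\phi_jU_{a_j}w_j\Big\|\le C'\varepsilon^{1/4}\|y\|.
\end{equation}
With $y_j=BU_{a_j}w_j$, we have
$$
 B\sum_jc_j\phi_jU_{a_j}w_j=\sum_jc_j[B,T_{\phi_j}]U_{a_j}w_j+\sum_jc_j\phi_jy_j.
$$
By \eqref{row}, the first sum on the right has norm at most $\eta_N\|y\|$. For the second we use $\sum|\phi_j|\le1$ and $\|\phi_jy_j\|=\|\Phi_jB_jw_j\|\le\theta_j$ to get
$$
 \Big\|\sum_jc_j\phi_jy_j\Big\|^2\le\sum_jc_j^2\int|\phi_j||y_j|^2\,dA\le\|B\|\,\|y\|^2\sup_{j\ge N}\theta_j.
$$
The first $N-1$ cells contribute a compact operator to $BP\chi_F$. Letting $N\to\infty$ and using \eqref{atoms}, we obtain $\|BP\chi_F\|_e\le C'\|B\|\varepsilon^{1/4}$. Since $\varepsilon$ is arbitrary, the proof is complete.
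\end{proof}

\begin{theorem}\label{transfer}
If $B\in\cC$ and $\widetilde B\to0$, then $[BP,M_u]$ is compact on $L^2$ for every $u\in\mathfrak M$, and $B\in\cJ$. In particular, $[B,T_{\bar g}]$ is compact for every $g\in H^\infty$.
\end{theorem}

\begin{proof}
Let $g\in H^\infty$ and $F=F(g,\varepsilon)$. By Lemma~\ref{dbar}, for $x\in A^2$,
$$
 \|H_{\bar g}B^*x\|\le4\|(1-|z|)g'B^*x\|\le4\varepsilon\|B\|\,\|x\|+4\|g\|_\infty\|\chi_FB^*x\|.
$$
The operator $\chi_FB^*P=(BP\chi_F)^*$ is compact by \eqref{Fg} and Lemma~\ref{sparse-compact}. As $\varepsilon$ is arbitrary, $H_{\bar g}B^*$ is compact. Therefore
$$
 [BP,M_g]=[B,T_g]P+(H_{\bar g}B^*P)^*
$$
is compact. Since $M_g$ is normal on $L^2$, Fuglede's theorem in the Calkin algebra shows that $[BP,M_{\bar g}]$ is compact too. The functions $u\in L^\infty$ for which $[BP,M_u]$ is compact form a closed algebra, which thus contains $\mathfrak M$.

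Let $F$ be any measurable sparse set. Lemma~\ref{regions}(ii), applied to $\{\beta(\cdot,F)<2\}$, gives $u\in\mathfrak M$ that equals one on $F$ and vanishes outside a sparse set. By Lemma~\ref{sparse-compact}, $BPM_u$ is compact. Hence so are $M_uBP$ and $\chi_FBP$. It follows that $[BP,M_v]$ is compact for every $v\in L^\infty$ that vanishes outside a sparse set. By Lemma~\ref{regions}(ii) again, the indicator function of a Carleson region is the sum of such a function and an element of $\mathfrak M$. Thus $B\in\cJ$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-main}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(A)$\Rightarrow$(C).} This follows from Theorems~\ref{symbol} and~\ref{transfer}.

\textbf{(C)$\Rightarrow$(B).} Take $f=\widetilde A$.

\textbf{(B)$\Rightarrow$(A).} By \eqref{comm}, $T_f\in\cC$. If $B\in\cJ$ and $g\in H^\infty$, then $[BP,M_g]$ is compact by Lemma~\ref{regions}(i). Its compression to $A^2$ is $[B,T_g]$, so $B\in\cC$.

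To prove \eqref{J-eq}, it remains to show that $\widetilde B\to0$ for $B\in\cJ$. Any sequence tending to the circle has a subsequence $(a_j)$ such that $1-|a_{j+1}|\le2^{-j}(1-|a_j|)$ and $B_{a_j}$ converges weakly to an operator $Y$. The set $E=\bigcup_jD(a_j,1)$ is sparse, and $\chi_E\circ\tau_{a_j}$ converges pointwise to $\chi=\chi_{D(0,1)}$. Since $[BP,\chi_E]$ is compact, its conjugates by $U_{a_j}$ tend strongly to zero. Hence $[YP,M_\chi]=0$.

In particular, $\chi\cdot Y1=YP\chi$ is analytic. It vanishes outside $D(0,1)$, so it is zero. Then the analytic function $Y1$ vanishes on $D(0,1)$, and $\widetilde B(a_j)\to\langle Y1,1\rangle=0$.
\end{proof}

\section{Proof of Theorem~\ref{failure}}\label{proof-failure}

In this section we work on $\B$. In polar coordinates $z=r\zeta$ we have $dv=d\mu(r)\,d\sigma(\zeta)$, where $d\mu=2nr^{2n-1}dr$ and $\sigma$ is normalized measure on the sphere $S$. We construct an operator that acts separately on each radius and almost commutes with every radial cutoff.

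Divide the positive integers into consecutive blocks $\Lambda_2,\Lambda_3,\dots$ with $|\Lambda_L|=L$. Define a symmetric matrix $b$ by
$$
 b_{ij}=\frac1{|i-j|\log L}\quad\text{if } i,j\in\Lambda_L \text{ and } i\ne j,
$$
and $b_{ij}=0$ otherwise. Matrices of this type are familiar from the theory of triangular truncation; see~\cite{Da88}. Estimating row sums gives $\|b\|\le5$ on $\ell^2$. Let $\Pi_k$ be the projection onto the first $k$ basis vectors $e_j$. For $k\in\Lambda_L$, the two off-diagonal corners of $b$ at $k$ are submatrices of the Hilbert matrix divided by $\log L$. Thus
\begin{equation}\label{b-props}
 \|[b,\Pi_k]\|\le\frac\pi{\log L},\qquad\|be_k\|\le\frac2{\log L},\qquad
 \lim_{L\to\infty}\frac1L\sum_{i,j\in\Lambda_L}b_{ij}=2.
\end{equation}

Let $N_j=2^{j^2}$ and $\Delta_j=[1-1/N_j,\,1-1/(2N_j))$, and put $\rho_j=\mu(\Delta_j)^{-1/2}\chi_{\Delta_j}$. Let $u_j$ be measurable unimodular functions on $S$, to be chosen later. Define isometries $V_\zeta:\ell^2\to L^2(\mu)$ by $V_\zeta e_j=u_j(\zeta)\rho_j$, and let $X_\zeta=V_\zeta bV_\zeta^*$. Let $X$ be the self-adjoint operator on $L^2(\B)$ that acts as $X_\zeta$ on the radius through $\zeta$, and let
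$$
 B=PX|_{A^2(\B)}.
$$

\begin{lemma}\label{cutoffs}
As $t\to1$,
$$
 \epsilon(t):=\sup_{s\ge t,\ \zeta\in S}\Big(\|[X_\zeta,\chi_{[s,1)}]\|+\|X_\zeta\chi_{[s,(1+s)/2)}\|\Big)\to0.
$$
\end{lemma}

\begin{proof}
We have $\|X_\zeta\chi_{\Delta_j}\|=\|be_j\|$, and $[s,(1+s)/2)$ meets at most two of the $\Delta_j$. If $\chi_{[s,1)}$ is constant on each $\Delta_j$, the commutator equals $-V_\zeta[b,\Pi_k]V_\zeta^*$ for some $k$. In general $\chi_{[s,1)}$ differs from such a cutoff only on one $\Delta_j$. The indices involved tend to infinity as $s\to1$, so \eqref{b-props} completes the proof.
\end{proof}

The next lemma says that most radii collect only a bounded amount of a Carleson measure.

\begin{lemma}\label{rays}
Let $h\ge0$ be such that $h\,dv$ is a Carleson measure on $\B$, and put $\nu(r\zeta)=\int_r^1h(s\zeta)\,ds$. For $m\ge1$ let $Z=\{z:|z|\ge1/2,\ \nu(z)>m\}$. If $x\in A^2(\B)$, or if $x=P^+|y|$ with $y\in L^2(\B)$, then
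$$
 \|\chi_Zx\|\le Cm^{-1/2}\|x\|,
$$
where $C$ depends only on $n$ and the Carleson norm of $h\,dv$.
\end{lemma}

\begin{proof}
The ball $D(a,1)$ has volume comparable to $(1-|a|)^{n+1}$. It lies in a Carleson box $Q$ of height $C(1-|a|)$ over a nonisotropic ball of measure at most $C(1-|a|)^n$. Hence
$$
 \int_{Q\cap\{|z|\ge1/2\}}\nu\,dv\le C(1-|a|)\int_Qh\,dv\le C(1-|a|)^{n+1},
$$
and so $v(Z\cap D(a,1))\le Cm^{-1}v(D(a,1))$. In both cases $|x(z)|^2$ is at most $C$ times the mean of $|x|^2$ over $D(z,1)$. Integrating this over $Z$ and applying Fubini's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure}]
Let $g\in H^\infty(\B)$ with $\|g\|_\infty\le1$. Then
\begin{equation}\label{split}
 [B,T_g]P=P[X,M_g]P+(PXH_{\bar g}P)^*.
\end{equation}
Below, $0<\delta<1$, $m\ge1$ and $1/2\le t<1$.

\textbf{Step 1: $P[X,M_g]P$ is compact.}
Let $x,y\in A^2(\B)$. The measure $dv$ is the average over $\zeta\in S$ of the measures $n|\lambda|^{2n-2}dA(\lambda)$ on the slices $\{\lambda\zeta:\lambda\in\D\}$, and $X$ and $M_g$ act on each slice separately. Fix a slice on which $x$ and $y$ are square integrable, and denote its norm and inner product with a subscript $\zeta$.

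Let $\psi$ be the approximant of $\lambda\mapsto g(\lambda\zeta)$ given by Theorem~\ref{GB}(i) with $\varepsilon=\delta$. Define $\nu$ on the slice as in Lemma~\ref{rays}, with $h=|\nabla\psi|$, and let $Y=\{|\lambda|\ge t,\ \nu\le m\}$. Lemma~\ref{rays} in dimension one, applied to $\lambda^{n-1}x(\lambda\zeta)$, gives
\begin{equation}\label{offY}
 \|(1-\chi_Y)x\|_\zeta\le\|\chi_{\{|\lambda|<t\}}x\|_\zeta+C_\delta m^{-1/2}\|x\|_\zeta,
\end{equation}
and likewise for $y$. On each radius, $Y$ is empty or an interval $[r_0,1)$ with $r_0\ge t$. In the second case, on that radius,
$$
 \chi_Y\psi=\psi(r_0)\chi_{[r_0,1)}+\int_{r_0}^1\frac{\partial\psi}{\partial r}(s)\,\chi_{[s,1)}\,ds.
$$
Hence the commutator of $X$ with $\chi_Y\psi$ has norm at most $(m+2)\epsilon(t)$ on the slice.

Now write $g=(g-\psi)+\chi_Y\psi+(1-\chi_Y)\psi$ and use \eqref{offY} for the last term. With
$$
 \alpha=C\delta+(m+2)\epsilon(t)+C_\delta m^{-1/2}
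$$
and $\chi_t=\chi_{\{|z|<t\}}$, we obtain
$$
 |\langle[X,M_g]x,y\rangle_\zeta|\le\alpha\|x\|_\zeta\|y\|_\zeta+C\big(\|\chi_tx\|_\zeta\|y\|_\zeta+\|x\|_\zeta\|\chi_ty\|_\zeta\big).
$$
The constants are independent of $\zeta$. By integration and the Cauchy-Schwarz inequality, the same estimate holds on $\B$. Since $\chi_tP$ is compact, it follows that $\|P[X,M_g]P\|_e\le\alpha$. Let $t\to1$, then $m\to\infty$, and then $\delta\to0$.

\textbf{Step 2: $XH_{\bar g}$ is compact.}
For $x\in A^2(\B)$,
$$
 H_{\bar g}x(z)=\int\overline{(g(z)-g(w))}\,K(z,w)x(w)\,dv(w).
$$
So $|H_{\bar g}x|\le2P^+|x|$. For $R>0$, let $G$ be the open set of points $z$ such that $|g(w)-g(z)|>\delta$ for some $w\in D(z,R)$. Then
\begin{equation}\label{offG}
 \|(1-\chi_G)H_{\bar g}\|\le\delta\|P^+\|+2\|P_R^+\|.
\end{equation}
Let $G'=\{\beta(\cdot,G)<1\}$, and let $\widetilde\nabla$ be the invariant gradient. For $z\in G'$, the oscillation of $g$ on $D(z,R+1)$ exceeds $\delta$. By M\"obius invariance and interior estimates,
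$$
 \chi_{G'}(z)\le C_R\delta^{-2}\int_{D(z,R+2)}|\widetilde\nabla g(w)|^2\frac{dv(w)}{(1-|w|^2)^{n+1}}.
$$
Since $g$ is bounded, $(1-|z|^2)^{-1}|\widetilde\nabla g|^2dv$ is a Carleson measure~\cite[Chapter 5]{Zh05}. By Fubini's theorem, so is $h\,dv$ with $h=\chi_{G'}/(1-|z|)$.

Define $\nu$ from this $h$, and let $Y=\{|z|\ge t,\ \nu\le m\}$. The operator $\chi_tH_{\bar g}$ is compact, so Lemma~\ref{rays} gives
\begin{equation}\label{offY2}
 \|(1-\chi_Y)H_{\bar g}\|_e\le C_{\delta,R}\,m^{-1/2}.
\end{equation}
On each radius, divide $Y$ into consecutive intervals of the form $[s,(1+s)/2)$. These have hyperbolic length less than one. So each of them that meets $G$ lies in $G'$ and contributes $\log2$ to $\nu$, and at most $2m$ of them can meet $G$. Hence $\|X\chi_{G\cap Y}\|\le2m\,\epsilon(t)$. Together with \eqref{offG} and \eqref{offY2}, this gives
$$
 \|XH_{\bar g}\|_e\le C\big(\delta+\|P_R^+\|+m\,\epsilon(t)\big)+C_{\delta,R}\,m^{-1/2}.
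$$
Let $t\to1$, then $m\to\infty$, and finally $\delta\to0$ and $R\to\infty$, using Lemma~\ref{schur}.

By \eqref{split}, Steps 1 and 2 show that $[B,T_g]$ is compact.

\textbf{Step 3: $\widetilde B\to0$.}
The ball $D(a,R)$ lies in a bounded number, depending on $R$, of shells $\{s\le|z|<(1+s)/2\}$, with $s\to1$ as $|a|\to1$. So $\|X\chi_{D(a,R)}\|\to0$ by Lemma~\ref{cutoffs}. Therefore
$$
 \limsup_{|a|\to1}|\widetilde B(a)|\le\limsup_{|a|\to1}\|Xk_a\|\le\|b\|\,v(\B\setminus D(0,R))^{1/2},
$$
and the right side tends to zero as $R\to\infty$.

\textbf{Step 4: $B$ is not compact for a suitable choice of the $u_j$.}
By the theorem of Ryll and Wojtaszczyk~\cite{RW83}, there is $c_n>0$ such that in every degree some homogeneous polynomial $p$ satisfies $\sup_S|p|\le1$ and $\int_S|p|^2d\sigma\ge c_n$. Then $\int_S|p|\,d\sigma\ge c_n$ as well. Choose such a polynomial $p_j$ of degree $N_j$ for each $j$.

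If the $p_j$ with $j\in\Lambda_L$ are composed with independent Haar distributed unitary maps, then the expectation of $\int_S|p_i||p_j|\,d\sigma$ is at least $c_n^2$ for $i\ne j$. We may therefore assume that for every $L$,
\begin{equation}\label{rot}
 \sum_{i,j\in\Lambda_L}b_{ij}\int_S|p_i||p_j|\,d\sigma\ge c_n^2\sum_{i,j\in\Lambda_L}b_{ij}.
\end{equation}
Put $u_j=p_j/|p_j|$ where $p_j\ne0$, and $u_j=1$ elsewhere. When $n=1$ one can simply take $p_j=z^{N_j}$.

Let $x_j=(1+N_j/n)^{1/2}p_j$. These functions are orthogonal in $A^2(\B)$ and have norm at most one. Define
$$
 a_{lj}=(1+N_j/n)^{1/2}\int r^{N_j}\rho_l(r)\,d\mu(r).
$$
On the radius through $\zeta$ we then have $V_\zeta^*x_j=\sum_la_{lj}\overline{u_l(\zeta)}p_j(\zeta)e_l$. Since $\mu(\Delta_l)$ is comparable to $1/N_l$ and $r^{N_j}\ge1/4$ on $\Delta_j$, we have $a_{jj}\ge c>0$. Also,
$$
 a_{lj}\le C(N_j/N_l)^{1/2}e^{-N_j/(2N_l)}\le C2^{-|j^2-l^2|/2},
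$$
so $\sum_j\sum_{l\ne j}a_{lj}^2<\infty$.

The functions $y_L=L^{-1/2}\sum_{j\in\Lambda_L}x_j$ are bounded in norm and mutually orthogonal, so they tend weakly to zero. By the Cauchy-Schwarz inequality, the terms with $l\ne j$ contribute to $V_\zeta^*y_L$ a vector of norm at most $(\sum_{j\in\Lambda_L}\sum_{l\ne j}a_{lj}^2)^{1/2}$, which tends to zero. Hence
$$
 \langle By_L,y_L\rangle=\frac1L\sum_{i,j\in\Lambda_L}b_{ij}a_{ii}a_{jj}\int_S|p_i||p_j|\,d\sigma+o(1).
$$
By \eqref{rot} and \eqref{b-props}, the lower limit of this expression is at least $2c^2c_n^2>0$. Thus $B$ is not compact.

Finally, by Su\'arez's theorem~\cite{Su07}, an operator on $A^2(\B)$ is compact if and only if it belongs to the Toeplitz algebra and its Berezin transform vanishes at the sphere. Steps 3 and 4 therefore show that $B$ is not in the Toeplitz algebra.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
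(i) If $A\in\cC\cap\cT$, then $A-T_{\widetilde A}$ belongs to $\cT$ and has vanishing Berezin transform by Theorem~\ref{main}. It is compact by Su\'arez's theorem. The reverse inclusion follows from \eqref{comm}, and $\cC\not\subset\cT$ by Theorem~\ref{failure}.

(ii) For $f,f'\in\VDA$, the operator $T_{ff'}-T_fT_{f'}=H_{\bar f}^*H_{f'}$ is compact, so $\cC\cap\cT$ is commutative modulo $\cK$. By the theorems of Xia~\cite{Xi17,Xi18}, the essential commutant of $\{T_f:f\in\VO\}$ is $\cT$. Since $\VDA$ contains both $H^\infty$ and $\VO$, an operator that essentially commutes with $\cC\cap\cT$ lies in $\cC\cap\cT$. As $\cC\ne\cC\cap\cT$, the algebra $\cC/\cK$ is not commutative.

(iii) The essential commutant in question is $\{A:A,A^*\in\cC\}$. For such $A$, Theorem~\ref{symbol}(ii) applied to $A$ and $A^*$ gives $(1-|z|)|\nabla\widetilde A|\to0$. So $\widetilde A\in\VO$, and $A-T_{\widetilde A}\in\cJ$ by Theorem~\ref{main}. The converse holds because $\VO\subset\VDA$ and both $\VO$ and $\cJ$ are self-adjoint.
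\end{proof}

\begin{remark}
For $n\ge2$ we have proved that Davidson's theorem fails, but we have not described the essential commutant. Our proof of Theorem~\ref{main} uses Theorem~\ref{GB} and Lemma~\ref{peak}, which are one-dimensional results.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ98} S.~Axler and D.~Zheng, \emph{Compact operators via the Berezin transform}, Indiana Univ. Math. J. \textbf{47} (1998), 387--400.

\bibitem{Bi96} C.~J.~Bishop, \emph{Some characterizations of $C(\mathcal M)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2695--2701.

\bibitem{Da77} K.~R.~Davidson, \emph{On operators commuting with Toeplitz operators modulo the compact operators}, J. Funct. Anal. \textbf{24} (1977), 291--302.

\bibitem{Da88} K.~R.~Davidson, \emph{Nest algebras}, Pitman Research Notes in Mathematics 191, Longman, 1988.

\bibitem{DEE11} M.~Didas, J.~Eschmeier and K.~Everard, \emph{On the essential commutant of analytic Toeplitz operators associated with spherical isometries}, J. Funct. Anal. \textbf{261} (2011), 1361--1383.

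\bibitem{DS97} X.~Ding and S.~Sun, \emph{Essential commutant of analytic Toeplitz operators}, Chinese Sci. Bull. \textbf{42} (1997), 548--552.

\bibitem{Ga07} J.~B.~Garnett, \emph{Bounded analytic functions}, revised first edition, Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{HaVi21} R.~Hagger and J.~A.~Virtanen, \emph{Compact Hankel operators with bounded symbols}, J. Operator Theory \textbf{86} (2021), 317--329.

\bibitem{HV22} Z.~Hu and J.~A.~Virtanen, \emph{Schatten class Hankel operators on the Segal-Bargmann space and the Berger-Coburn phenomenon}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3733--3753, and its corrigendum.

\bibitem{JP72} B.~E.~Johnson and S.~K.~Parrott, \emph{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

\bibitem{Jo83} P.~W.~Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

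\bibitem{Lu92} D.~H.~Luecking, \emph{Characterizations of certain classes of Hankel operators on the Bergman spaces of the unit disk}, J. Funct. Anal. \textbf{110} (1992), 247--271.

\bibitem{RW83} J.~Ryll and P.~Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Su07} D.~Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. \textbf{56} (2007), 2185--2232.

\bibitem{VGK81} S.~A.~Vinogradov, E.~A.~Gorin and S.~V.~Khrushchev, \emph{Free interpolation in $H^\infty$ in the sense of P.~Jones}, Zap. Nauchn. Sem. LOMI \textbf{113} (1981), 212--214.

\bibitem{Xi17} J.~Xia, \emph{On the essential commutant of the Toeplitz algebra on the Bergman space}, J. Funct. Anal. \textbf{272} (2017), 5191--5217.

\bibitem{Xi18} J.~Xia, \emph{A double commutant relation in the Calkin algebra on the Bergman space}, J. Funct. Anal. \textbf{274} (2018), 1631--1656.

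\bibitem{Zh05} K.~Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Graduate Texts in Mathematics 226, Springer, 2005.

\end{thebibliography}

\end{document}
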